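\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
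\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\scI}{\mathscr{I}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\op}{{\rm op}}
\newcommand{\coh}{{\rm coh}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\QCoh}{{\rm QCoh}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\GrA}{{\rm Gr}(A)}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Proj}{{\rm Proj}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\RHom}{{\bm R}{\rm Hom}}
\newcommand{\RHomcom}{{\bm R}\underline{{\rm Hom}}}
\newcommand{\RGam}{{\bm R}\Gamma}
\newcommand{\Ce}{\check{\mathcal{C}}}
\newcommand{\Dbcoh}{\cD^b_{\rm coh}}
\newcommand{\Dmcoh}{\cD^-_{\rm coh}}
\newcommand{\Dperf}{\cD_{\rm perf}}
\newcommand{\Dsg}{\cD_{\rm sg}}
\newcommand{\Fgw}{\cF_{\geq w}}
\newcommand{\Flw}{\cF_{\leq -w}}

\title[Weight truncation for reductive groups]{Weight truncation for reductive groups and wall-crossings without regularity}
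\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeung showed that the bounded derived category of an arbitrarily singular GIT quotient by $\bG_m$ is a semi-orthogonal summand of that of a weight truncated module category. We extend this to all linearly reductive groups, and determine exactly which truncations have this property. For flops, we show that the truncation cannot in general be replaced by any window in the bounded derived category of the stack. We then prove a wall-crossing formula for $\bZ$-graded rings under Yeung's duality of local cohomology alone, with no regularity assumption. Its correction terms are two singularity categories, and it contains both the smooth wall-crossing theorem and Orlov's theorem on graded Gorenstein rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a reductive group $G$ act on a variety $X$, and let $\fX^{ss}\subset\fX=[X/G]$ be a semistable locus. Most comparisons of derived categories under variation of GIT rest on a \emph{window}: a full triangulated subcategory of $\Dbcoh(\fX)$ on which restriction to $\Dbcoh(\fX^{ss})$ is an equivalence. Windows go back to \cite{Seg11}, and were constructed for smooth $X$ in \cite{HL15,BFK19}. For singular $X$, the constructions of bounded or perfect windows in \cite{HL15,HL20,CF20,Yeu20b} impose conditions along the unstable locus. Without such conditions, one has windows only in the bounded above category \cite{HL20,Yeu20b}.

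For $G=\bG_m$, Yeung found a statement that is bounded and needs no conditions. Let $A$ be a Noetherian $\bZ$-graded ring, let $I^{\pm}$ be the ideals generated by the elements of positive and of negative degree, and let $\fX^{\pm}\subset[\Spec A/\bG_m]$ be the complements of $V(I^{\pm})$. Let $\Fgw$ be the category of the free modules $A(-i)$ with $i\geq w$. The main theorem of \cite{Yeu20b}, Theorem 1.8, is a semi-orthogonal decomposition
\begin{equation}\label{yeung}
\Dbcoh(\Fgw)\,=\,\langle\,\Dbcoh(\fX^+)\,,\,\cD^b_{\coh,\Tor}(\Fgw)\,\rangle ,
\end{equation}
whose second component consists of the objects that vanish on $\fX^+$. The $\mathbb{N}$-graded case over a field is due to Orlov \cite{Orl09}.

Finitely generated $\Fgw$-modules form the quotient of $\Coh(\fX)$ by the Serre subcategory of modules concentrated in weights $<w$. One may therefore ask, for any group and any Serre subcategory, whether \eqref{yeung} holds. Our first result answers this question.

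\begin{thm}[= Theorem \ref{criterion}]\label{introA}
Let $\fX$ be a Noetherian algebraic stack with the resolution property, $L$ a line bundle, and $\fU\subset\fX$ a union of non-vanishing loci of sections of positive powers of $L$. Let $\cS\subset\Coh(\fX)$ be a Serre subcategory of sheaves that vanish on $\fU$. Then restriction to $\fU$ is the projection in a semi-orthogonal decomposition
\[
\cD^b(\Coh(\fX)/\cS)\,=\,\langle\,\cD^b(\Coh(\fU))\,,\,\cD^b_{\Tor}(\Coh(\fX)/\cS)\,\rangle
\]
if and only if every coherent sheaf $T$ supported on $\overline{\fU}\setminus\fU$ satisfies $T\otimes L^n\in\cS$ for $n\gg0$.
\end{thm}

This covers GIT quotients in every characteristic, and the proof uses no stratification of the unstable locus.

The criterion becomes explicit when $X=\Spec A$ is of finite type over a field $k$ and $G$ is linearly reductive. For a set $\Sigma$ of irreducible representations, let $\cF_\Sigma$ be the category of the equivariant modules $A\otimes V$ with $V\in\Sigma$. Given an invariant open set $U\subset X$, we call $\Sigma$ \emph{generating} if every coherent equivariant module with no constituent in $\Sigma$ vanishes on $U$. This is just the condition for restriction $\Dbcoh(\cF_\Sigma)\to\Dbcoh([U/G])$ to be defined. We call $\Sigma$ \emph{admissible} if it is generating and this functor has a right adjoint, that is, if the analogue of \eqref{yeung} holds.

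\begin{thm}[= Theorems \ref{existence}, \ref{distance}, \ref{converse}]\label{introB}
\leavevmode
\begin{enumerate}
\item For every character $\chi$, there is a set $\Sigma$ that is admissible for $X^{ss}(\chi)$ and whose dual $\Sigma^\vee$ is admissible for $X^{ss}(\chi^{-1})$.
\end{enumerate}
Suppose now that $k$ is algebraically closed of characteristic zero, $G$ is connected, and $X$ is integral.
\begin{enumerate}
\item[(2)] Assume $X^{ss}(\chi)\neq\emptyset$, and let $\Omega$ be the set of highest weights in the coordinate ring of the reduced unstable locus. A generating set $\Sigma$ is admissible if and only if $\dist(\Sigma+n\chi,\Omega)\to\infty$ as $n\to\infty$.
\item[(3)] Assume $A^G=k$. A nonempty invariant open set with finite stabilizers has an admissible set if and only if it equals $X^{ss}(\chi)$ for some $\chi$.
\end{enumerate}
\end{thm}

Since $\cF_{\Sigma^\vee}\cong(\cF_\Sigma)^{\op}$, part (1) places the two sides of the wall inside the right and the left modules over one Noetherian category. Thus the symmetry emphasized in \cite{Yeu20b} survives for nonabelian groups. For a torus and a generic character, (2) says that $\Sigma$ must stay within a bounded distance of the GIT chamber (Corollary \ref{torus}).

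One would most like to dispense with the truncation, and find a window in $\Dbcoh(\fX)$ itself, at least for a flop of smooth varieties. This is impossible, whatever construction is used. To state the result, let $\omega$ be a dualizing complex on $Y=\Spec A_0$, and put $\bD_Y(M)_i=\RHom_{A_0}(M_{-i},\omega)$. Following \cite{Yeu20a,Yeu20b}, consider the condition
\begin{equation}\label{duality}
\RGam_{I^+}(A)(a)[1]\,\cong\,\bD_Y(\RGam_{I^-}(A))\quad\text{in }\cD(\GrA).
\end{equation}
It holds when $A$ is Gorenstein with canonical module $A(a)$ (Lemma \ref{gorenstein}). Flops correspond to $a=0$ and flips to $a>0$.

\begin{thm}[= Theorem \ref{rigidity}, Corollary \ref{nowindow}]\label{introC}
Let $A$ be a $\bZ$-graded Gorenstein domain satisfying \eqref{duality} with $a=0$, such that $\fX^{\pm}$ are nonempty and $\fX^-$ is regular. Then every window for $\fX^+$ consists of perfect complexes. For the graded ring of the Grassmannian flop of ${\rm Gr}(2,4)$, with any polarization, there is no window.
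\end{thm}

We turn to wall-crossing. In \cite[Corollary 1.13]{Yeu20b}, an embedding $\Dperf(\fX^+)\hookrightarrow\Dperf(\fX^-)$ is deduced from \eqref{duality} under a regularity assumption, namely that \eqref{yeung} and its negative version restrict to perfect complexes. By Theorem \ref{introC}, this assumption fails for familiar flops. Our last result describes what happens without it. Write $\Dsg=\Dbcoh/\Dperf$, and let $\cZ_a\subset\Dbcoh(\Fgw)$ consist of the complexes with cohomology in weights $[w,w+a)$. This is the contribution of the fixed locus, and $\cZ_0=0$.

\begin{thm}[= Theorem \ref{wallcrossing}]\label{introD}
Let $A$ be any Noetherian $\bZ$-graded ring satisfying \eqref{duality} with $a\geq0$. There is an explicit triangulated category $\cW$ with two Verdier quotient sequences
\begin{align*}
\langle\,\Dbcoh(\fX^+)\,,\,\cZ_a\,\rangle\;&\hookrightarrow\;\cW\;\twoheadrightarrow\;\Dsg(\Flw)^{\op},\\
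\Dbcoh(\fX^-)^{\op}\;&\hookrightarrow\;\cW\;\twoheadrightarrow\;\Dsg(\Fgw).
\end{align*}
An object of the first subcategory lies in the second if and only if it is perfect over $\Fgw$.
\end{thm}

If $A$ is smooth, both singularity categories vanish, and one obtains a decomposition as in \cite{HL15,BFK19}. If $A$ is connected $\mathbb{N}$-graded, then $\fX^-$ is empty, and one obtains Orlov's theorem \cite{Orl09}. The analogy between these two statements was proposed in \cite[Section 3]{Yeu21}; here they become cases of one theorem. The extensions of Orlov's theorem in \cite{BS15,BS24} concern non-negative gradings. For quasi-smooth stacks, a different enlargement of the two sides of a wall is given by Toda's DT categories \cite{Tod19}.

We do not prove the Bondal--Orlov conjecture for flops. Theorem \ref{introC} shows that it cannot be proved by windows on the associated graded ring.

Several ideas are borrowed. The finiteness condition behind Theorem \ref{introA} is a form of the $\chi$-condition of \cite{AZ94}. We verify it by Koszul approximation, a tool also used in \cite{HL15} and \cite[Section 6]{Yeu20b}. The converse adapts Mumford's induction on hyperplane sections \cite[Lecture 14]{Mum66}. For a single $\Theta$-stratum and its own weight bound, sufficiency is close to the bounded amplitude of the baric truncations in \cite{HL20}. That paper also raises the possibility of developing the general theory along Yeung's lines. The doubly unbounded complexes used for $\cW$ are in the spirit of \cite{Buc21,IKM11}.

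\section{Local cohomology on Serre quotients}

We write $\cD=\langle\cA,\cB\rangle$ when $\Hom(\cB,\cA)=0$ and the two subcategories generate $\cD$. The facts on quotient categories that we use are stated in Appendix \ref{appendix}. In this section and the next, the setting is the following:
\begin{equation}\label{setting}
\parbox{0.85\textwidth}{$\fX$ is a Noetherian algebraic stack on which every coherent sheaf is a quotient of a vector bundle, $L$ is a line bundle, $f_i\in\Gamma(\fX,L^{d_i})$ for $1\leq i\leq r$ are sections with $d_i>0$, and $j:\fU\subset\fX$ is the complement of their common zero locus.}
\end{equation}
Put $M(n)=M\otimes L^n$ and $\partial\fU=\overline{\fU}\setminus\fU$, and let $\scI\subset\cO_{\fX}$ be the ideal generated by the $f_i$. A sheaf $M$ is \emph{torsion} if $j^*M=0$. By \cite[Chapter 15]{LMB00}, the category $\QCoh(\fX)$ is locally Noetherian, and $\Coh(\fU)$ is the quotient of $\Coh(\fX)$ by the torsion sheaves. We write $\cD^{\spadesuit}_{\coh}(\fU)=\cD^{\spadesuit}(\Coh(\fU))$ for $\spadesuit\in\{-,b\}$.

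Fix a Serre subcategory $\cS\subset\Coh(\fX)$ of torsion sheaves. The quasi-coherent sheaves all of whose coherent subsheaves lie in $\cS$ form a localizing subcategory $\vec{\cS}$. Put
\[
\cQ:=\QCoh(\fX)/\vec{\cS}.
\]
An object of $\cQ$ is called coherent, or torsion, if it is the image of such a sheaf. By Proposition \ref{app_abelian}, we have $\cD^{\spadesuit}_{\coh}(\cQ)\simeq\cD^{\spadesuit}(\Coh(\fX)/\cS)$, and
\begin{equation}\label{verdier}
\cD^{\spadesuit}_{\coh}(\cQ)\,/\,\cD^{\spadesuit}_{\coh,\Tor}(\cQ)\;\simeq\;\cD^{\spadesuit}_{\coh}(\fU),
\end{equation}
where the subscripts are conditions on cohomology.

If $f\in\Gamma(\fX,L^d)$ is a nonempty product of the $f_i$, let $M_f$ be the colimit of $M\to M(d)\to M(2d)\to\cdots$. For a complex $M$, take the total complex
\[
\RGam(M):=\Bigl[\,M\to\bigoplus_iM_{f_i}\to\bigoplus_{i<i'}M_{f_if_{i'}}\to\cdots\to M_{f_1\cdots f_r}\,\Bigr],
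\]
and let $\Ce(M)$ be obtained by deleting the first term and shifting by one. The functors $(-)_f$ are exact and kill $\vec{\cS}$, so they descend to $\cQ$. Hence every $M\in\cD(\cQ)$ has a functorial exact triangle
\begin{equation}\label{triangle}
\RGam(M)\to M\to\Ce(M)\to\RGam(M)[1],
\end{equation}
compatible with the one in $\cD(\QCoh(\fX))$. The functor $\RGam$ has cohomological amplitude in $[0,r]$.

\begin{prop}\label{bigSOD}
The complex $\RGam(M)$ has torsion cohomology, and we have $\Hom_{\cD(\cQ)}(T,\Ce(M))=0$ for every $T\in\cD_{\Tor}(\cQ)$. Thus $\RGam$ is right adjoint to the inclusion $\cD_{\Tor}(\cQ)\subset\cD(\cQ)$.
\end{prop}

\begin{proof}
Each $\RGam(M)_{f_i}$ is acyclic, which gives the first claim. The complex $\Ce(M)$ is a finite iterated extension of shifts of complexes $M_f$, so it suffices to show that every $\varphi:T\to M_f$ vanishes. Let $\eta:{\rm id}\to(-)_f$ be the natural map. Then $\eta_{M_f}\varphi=\varphi_f\,\eta_T=0$ because $T_f\simeq0$, and $\eta_{M_f}$ is invertible.
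\end{proof}

\section{Coherent subcategories}

We now decide when \eqref{triangle} preserves coherence. Note that $\cS$ need not be stable under twisting by $L$.

\begin{defn}
A quasi-coherent sheaf $N$ is \emph{absorbed} if $N(n)\in\vec{\cS}$ for all $n\gg0$.
\end{defn}

Absorbed sheaves are closed under subquotients, extensions and twists. Let $K(f_i^m)$ be the complex $f_i^m:\cO\to\cO(md_i)$ in degrees $0$ and $1$, and put $K^{(m)}=\bigotimes_iK(f_i^m)$. Then $\RGam(M)=\varinjlim_mK^{(m)}\otimes M$.

\begin{prop}\label{sufficient}
Suppose that every coherent sheaf supported on $\partial\fU$ is absorbed. Then $\RGam(M)\in\Dbcoh(\cQ)$ for every $M\in\Coh(\fX)$.
\end{prop}

\begin{proof}
If $M$ is torsion, then $\RGam(M)=M$. We may therefore assume that $M$ has no nonzero torsion subsheaf, so that it is supported on $\overline{\fU}$. The cohomology sheaves of $K^{(1)}\otimes M$ are then coherent and supported on $\partial\fU$. Choose $n_0\geq1$ such that $K^{(1)}\otimes M(n)$ is acyclic in $\cQ$ for all $n\geq n_0$.

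The factorization $f_i^{m+1}=f_i\cdot f_i^m$ gives an exact triangle
\[
K(f_i^m)\to K(f_i^{m+1})\to K(f_i)(md_i)\to K(f_i^m)[1].
\]
In particular, $K(f_i^m)$ is an iterated extension of non-negative twists of $K(f_i)$. Raising the exponents one at a time, we see that the cone of $K^{(m)}\to K^{(m+1)}$ is an iterated extension of complexes $K^{(1)}(n)$ with $n\geq m$. So $K^{(m)}\otimes M\to K^{(m+1)}\otimes M$ is a quasi-isomorphism in $\cQ$ for $m\geq n_0$. The quotient functor is exact and commutes with colimits, whence $\RGam(M)\cong K^{(n_0)}\otimes M$ in $\cD(\cQ)$.
\end{proof}

\begin{prop}\label{necessary}
Suppose that $\RGam(M)\in\Dbcoh(\cQ)$ for every $M\in\Coh(\fX)$. Then every coherent sheaf supported on $\partial\fU$ is absorbed.
\end{prop}

\begin{proof}
Let $M$ be coherent with no nonzero torsion subsheaf. We show, by Noetherian induction on its support, that each $H:=H^p(\RGam(M))$ is absorbed. We may assume $M\neq0$ and $p\geq1$.

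On a smooth affine cover of $\fX$, the sheaf $M$ has finitely many associated points, all lying over $\fU$. Apply graded prime avoidance \cite[Tag 00JS]{Sta} to the ideal $(f_1,\ldots,f_r)$ of $\bigoplus_{n\geq0}\Gamma(\fX,L^n)$. We obtain an element $f$ of this ideal, homogeneous of some degree $d>0$, that vanishes at none of these points. Thus there is an exact sequence
\[
0\to M(-d)\xrightarrow{\,f\,}M\to N\to0
\]
in which $N$ has strictly smaller support. Since $p\geq1$, the sheaf $H^p(\RGam(N))$ is unchanged when $N$ is divided by its torsion, so it is absorbed by induction. It contains the cokernel of $f:H(-d)\to H$. Hence there is $n_0$ such that $f:H(n)\to H(n+d)$ is an epimorphism in $\cQ$ for all $n\geq n_0$.

Fix $n$ with $n_0\leq n<n_0+d$. By hypothesis, $H(n)=H^p(\RGam(M(n)))$ is Noetherian in $\cQ$. So some coherent subsheaf $H'\subset H(n)$ equals $H(n)$ in $\cQ$. Being coherent and torsion, $H'$ is killed by $f^e$ for $e\gg0$. For such $e$, the map $f^e:H(n)\to H(n+ed)$ is both zero and an epimorphism in $\cQ$. Thus $H(n+ed)\in\vec{\cS}$, which completes the induction.

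Now $K^{(1)}\otimes M\simeq K^{(1)}\otimes\RGam(M)$ has absorbed cohomology. Its top cohomology is a twist of $M/\scI M$, so $M/\scI M$ is absorbed. Let $\overline{\cO}$ be the quotient of $\cO_{\fX}$ by its torsion. Any coherent sheaf supported on $\partial\fU$ is an iterated extension of coherent $\overline{\cO}/\scI\overline{\cO}$-modules. Each of these is a quotient of $M/\scI M$, where $M=E\otimes\overline{\cO}$ for a vector bundle $E$.
\end{proof}

\begin{thm}\label{criterion}
In the setting \eqref{setting}, the following are equivalent:
\begin{enumerate}
\item the functor $j^*:\Dbcoh(\cQ)\to\Dbcoh(\fU)$ has a right adjoint;
\item $\RGam(M)\in\Dbcoh(\cQ)$ for every $M\in\Coh(\fX)$;
\item every coherent sheaf supported on $\partial\fU$ is absorbed.
\end{enumerate}
When they hold, \eqref{triangle} gives, for $\spadesuit\in\{-,b\}$, a semi-orthogonal decomposition
\[
\cD^{\spadesuit}_{\coh}(\cQ)\,=\,\langle\,\cD^{\spadesuit}_{\coh}(\fU)\,,\,\cD^{\spadesuit}_{\coh,\Tor}(\cQ)\,\rangle ,
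\]
whose first component is the kernel of $\RGam$, identified with $\cD^{\spadesuit}_{\coh}(\fU)$ by $j^*$.
\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by the two propositions. Assume (2). Since $\RGam$ has finite amplitude, it preserves complexes with coherent cohomology. Proposition \ref{bigSOD} then gives the decomposition. By \eqref{verdier} and Proposition \ref{app_triang}(1), the first component is as stated, and (1) holds.

Assume (1), and let $M\in\Coh(\fX)$. By Proposition \ref{app_triang}(1), there is an exact triangle $T\to M\to N$ with $T\in\cD^b_{\coh,\Tor}(\cQ)$ and $N$ right orthogonal to this subcategory. Suppose that $\RGam(N)\neq0$, and let $H^p$ be its lowest nonzero cohomology. A nonzero coherent subobject $T'\subset H^p$ gives a nonzero map $T'[-p]\to\RGam(N)$. By adjunction we obtain a nonzero map $T'[-p]\to N$, which is impossible. So $\RGam(M)\cong T$, which proves (2).
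\end{proof}

\section{Weight truncation}

Let $G$ be a linearly reductive algebraic group over a field $k$, acting on an affine scheme $X=\Spec A$ of finite type, and let $\fX=[X/G]$. Up to Example \ref{halfline}, we also allow $G=\bG_m$ and any Noetherian $\bZ$-graded ring $A$, with characters in place of irreducible representations.

The modules $P_V=A\otimes V$, for $V$ irreducible, are finitely generated projective generators of $\QCoh(\fX)$, and $\Hom(P_V,M)=M_V:=\Hom_G(V,M)$. For a set $\Sigma$ of irreducible representations, let $\cF_\Sigma$ be the full subcategory on the $P_V$ with $V\in\Sigma$, and put
\[
\cS_\Sigma:=\{\,M\in\Coh(\fX)\mid M_V=0\text{ for all }V\in\Sigma\,\}.
\]
The functor $M\mapsto(M_V)_{V\in\Sigma}$ to right $\cF_\Sigma$-modules is exact, and right Kan extension is a fully faithful right adjoint to it. By Proposition \ref{app_abelian}, it identifies $\Mod(\cF_\Sigma)$ with $\QCoh(\fX)/\vec{\cS}_\Sigma$. In particular $\cF_\Sigma$ is right Noetherian, and the coherent objects are the finitely generated modules. Duality gives $(\cF_\Sigma)^{\op}\cong\cF_{\Sigma^\vee}$, so $\cF_\Sigma$ is also left Noetherian.

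Fix a character $\chi$, and let $L=A\otimes\chi^{-1}$, so that $M(n)_V=M_{V\otimes\chi^n}$. The semistable locus $X^{ss}(\chi)$ is the complement of $V(I^+)$, where $I^+$ is generated by the $A_{\chi^n}$ with $n>0$. Define $I^-$ in the same way from $\chi^{-1}$. We are thus in the setting \eqref{setting}. Let $B$ be the coordinate ring of the reduced boundary $\overline{X^{ss}(\chi)}\setminus X^{ss}(\chi)$.

\begin{prop}\label{weights}
A generating set $\Sigma$ is admissible for $X^{ss}(\chi)$ if and only if, for every finite-dimensional representation $E$, there is $n_0$ such that
\begin{equation}\label{weightcond}
(B\otimes E)_{V\otimes\chi^n}=0\qquad\text{for all }V\in\Sigma\text{ and }n\geq n_0 .
\end{equation}
In that case there is also a semi-orthogonal decomposition
\[
\Dmcoh(\fX)\,=\,\langle\,\cD^-_{\cS_\Sigma}(\fX)\,,\,\scL\,\Dmcoh(\fX^{ss})\,,\,\scL\,\cD^-_{\coh,\Tor}(\cF_\Sigma)\,\rangle ,
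\]
where $\scL:\Dmcoh(\cF_\Sigma)\to\Dmcoh(\fX)$ is fully faithful.
\end{prop}

\begin{proof}
Every coherent module supported on the boundary is an iterated extension of quotients of modules $B\otimes E$. So the first claim is Theorem \ref{criterion}. For the second, identify $\Dmcoh(\cF_\Sigma)$ with the homotopy category of bounded above complexes of finite sums of the $P_V$ with $V\in\Sigma$. Its inclusion $\scL$ into $\Dmcoh(\fX)$ is fully faithful and left adjoint to truncation. Hence $\Dmcoh(\fX)=\langle\cD^-_{\cS_\Sigma}(\fX),\scL\,\Dmcoh(\cF_\Sigma)\rangle$, and Theorem \ref{criterion} decomposes the second term.
\end{proof}

\begin{exmp}\label{halfline}
Let $G=\bG_m$ and $\Sigma=\bZ_{\geq w}$. A module concentrated in weights $<w$ is torsion, so $\Sigma$ is generating. The ring $B$ has no positive weights, so \eqref{weightcond} holds. This recovers \eqref{yeung}.
\end{exmp}

\begin{thm}\label{existence}
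There is a set $\Sigma$ that is admissible for $X^{ss}(\chi)$, such that $\Sigma^\vee$ is admissible for $X^{ss}(\chi^{-1})$. It may be chosen to contain any given finite set of irreducible representations.
\end{thm}

\begin{proof}
List the irreducible representations as $V_1,V_2,\ldots$, and put $T^{\pm}_l=(A/I^{\pm})\otimes V_l$. For any $V$, the module of covariants $\bigoplus_{n\geq0}(T_l^+)_{V\otimes\chi^n}$ is finitely generated over $\bigoplus_{n\geq0}A_{\chi^n}$. It is killed by the elements of positive degree, so it vanishes for $n\gg0$. The same holds on the negative side. We may thus choose integers $n_i$ such that
\[
(T_l^+)_{V_i\otimes\chi^n}=0=(T_l^-)_{V_i^\vee\otimes\chi^{-n}}\qquad\text{for all }l\leq i\text{ and }n\geq n_i .
\]
Let $\Sigma$ consist of the given finite set and of all $V_i\otimes\chi^n$ with $n\geq n_i$.

Let $M\in\cS_\Sigma$ and $f\in A_{\chi^d}$ with $d>0$. For $e\gg0$, the map $f^e:M_{V_i}\to M_{V_i\otimes\chi^{ed}}$ has zero target. Hence $M$ is torsion, and $\Sigma$ is generating.

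Next fix $l$. If $V=V_i\otimes\chi^m$ with $i\geq l$ and $m\geq n_i$, then $(T_l^+)_{V\otimes\chi^n}=0$ for all $n\geq0$. The remaining $V\in\Sigma$ lie on finitely many rays in the direction $\chi$, so for them the vanishing holds uniformly for $n\gg0$. As $B$ is a quotient of $A/I^+$, this proves \eqref{weightcond}. The argument for $\Sigma^\vee$ is the same.
\end{proof}

For the rest of this section, $k$ is algebraically closed of characteristic zero and $G$ is connected. We identify irreducible representations $V_\mu$ with their highest weights $\mu$, and fix a norm on the real weight space. Let $\Omega$ be the set of highest weights occurring in $B$. If $X$ is integral and $X^{ss}(\chi)\neq\emptyset$, the boundary is the whole unstable locus.

\begin{thm}\label{distance}
A generating set $\Sigma$ is admissible for $X^{ss}(\chi)$ if and only if $\dist(\Sigma+n\chi,\Omega)\to\infty$ as $n\to\infty$.
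\end{thm}

\begin{proof}
Every highest weight of $B\otimes E$ is the sum of an element of $\Omega$ and a weight of $E$. So the distance condition implies \eqref{weightcond}.

Conversely, given a weight $\epsilon$, choose a dominant $\alpha$ with $\alpha+\epsilon$ dominant, and put $E_\epsilon=V_{\alpha+\epsilon}\otimes V_\alpha^\vee$. Let $\nu\in\Omega$ be such that $\nu+\epsilon$ is dominant. Both $V_{\nu+\epsilon}\otimes V_\alpha$ and $V_\nu\otimes V_{\alpha+\epsilon}$ contain $V_{\nu+\alpha+\epsilon}$. Hence $V_{\nu+\epsilon}$ occurs in $V_\nu\otimes E_\epsilon$, and so in $B\otimes E_\epsilon$. Applying \eqref{weightcond} to $E=\bigoplus_{|\epsilon|\leq c}E_\epsilon$ gives $\dist(\Sigma+n\chi,\Omega)\geq c$ for $n\gg0$.
\end{proof}

\begin{cor}\label{torus}
Let $G$ be a torus, let $X$ be integral, and let $\chi$ lie in the interior of a full-dimensional GIT chamber $C$. A generating set $\Sigma$ is admissible if and only if it lies within a bounded distance of $C$.
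\end{cor}

\begin{proof}
For $x\in X$, let $C_x$ be the cone spanned by the weights of the homogeneous functions not vanishing at $x$. We use the following facts from \cite[Section 2]{BH06}. There are finitely many such cones, and their faces are again of this form. A point $x$ is $\chi$-semistable if and only if $\chi\in C_x$. The chamber $C$ is the intersection of these $C_x$, and the semistable locus is constant on its interior.

Let $\Omega_{\bR}$ be the union of the $C_x$ with $x$ unstable. It contains $\Omega$ and lies within a bounded distance of $\Omega$. It misses the interior of $C$. It contains $\partial C$, since a point of $\partial C$ lies on a proper face of some $C_x\supset C$, and that face does not contain $\chi$.

If $\Sigma$ is within a bounded distance of $C$, the distance from $\Sigma+n\chi$ to the complement of the interior of $C$ tends to infinity. Conversely, if $\mu\in\Sigma$ has distance $D>0$ from $C$, the ray $\mu+t\chi$ meets $\partial C$ at some $t\geq D/|\chi|$. Then $\dist(\mu+\lceil t\rceil\chi,\Omega_{\bR})\leq|\chi|$. Now apply Theorem \ref{distance}.
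\end{proof}

Finally, we show that admissibility singles out GIT among open sets with finite stabilizers.

\begin{thm}\label{converse}
Let $X$ be integral with $A^G=k$, and let $U\subset X$ be a nonempty invariant open set on which all stabilizers are finite. Then $U$ has an admissible set if and only if $U=X^{ss}(\chi)$ for some character $\chi$.
\end{thm}

\begin{proof}
One direction is Theorem \ref{existence}. Let $\Sigma$ be admissible, with right adjoint $\rho$. For $F\in\Coh([U/G])$, adjunction gives $H^0(\rho F)=(\Gamma(U,F)_V)_{V\in\Sigma}$, so this $\cF_\Sigma$-module is finitely generated. Therefore
\begin{equation}\label{finite}
\parbox{0.85\textwidth}{the isotypic components of $\Gamma(U,F)$ of types in $\Sigma$ lie in one finitely generated $A$-submodule, and each of them is finite-dimensional.}
\end{equation}

Call a nontrivial one-parameter subgroup $\lambda$ \emph{escaping} if $z=\lim_{t\to0}\lambda(t)y$ exists for some $y\in U$. Then $z\notin U$, because $\lambda$ fixes $z$. All orbits in $U$ have the same dimension, so they are closed in $U$, and the orbit map $G\to U$ of $y$ is finite. Hence \eqref{finite} applies to the $A$-module $k[G]$. For $\varphi\in k[G]$, let $v(\varphi)$ be the order at $t=0$ of $\varphi(g\lambda(t))\in k[G][t^{\pm1}]$. We have $v\geq0$ on the image of $A$, and $v\geq n$ on the image of $J^n$, where $J$ is the ideal of $X\setminus U$. The values of $v$ on the nonzero $V$-isotypic elements of $k[G]$ are the $\lambda$-weights of $V^\vee$. As $V$ runs over $\Sigma$, these weights are bounded below by \eqref{finite}. They are unbounded above, because the image of $J^n$ is nonzero on $U$ and so has a constituent in $\Sigma$.

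Let $b_\lambda(V)=-\langle\lambda,\det V\rangle/\dim V$ be the mean $\lambda$-weight of $V^\vee$. Take a maximal torus containing $\lambda$. The mean of the weights of $V^\vee$ equals the Weyl group average of its highest weight, since both are Weyl invariant and they agree modulo the span of the roots. Thus $b_\lambda(V)$ is an average of a fixed number of $\lambda$-weights of $V^\vee$, among them the largest. It follows that $b_\lambda$ is bounded below and unbounded above on $\Sigma$.

Now fix a maximal torus, and embed $X$ in a representation. The cocharacters having a limit at $y$ form a rational polyhedral cone, which depends only on the weights occurring in $y$. So there are escaping cocharacters $\lambda_1,\ldots,\lambda_m$ of this torus such that every escaping one is a non-negative combination of them. No nontrivial non-negative combination of the $b_{\lambda_i}$ vanishes on $\Sigma$. Hence no such combination of the $\lambda_i$ is orthogonal to all characters of $G$. By Gordan's alternative, there is a character $\chi$ with $\langle\lambda_i,\chi\rangle<0$ for all $i$. By conjugacy, $\langle\lambda,\chi\rangle<0$ for every escaping $\lambda$. In our sign convention, this is the numerical criterion \cite{Kin94} for every point of $U$ to be $\chi$-stable.

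Let $\pi:X^{ss}(\chi)\to Q$ be the quotient map. The variety $Q$ is projective, $\pi(U)$ is open, and $U=\pi^{-1}\pi(U)$. If $\pi(U)\neq Q$, choose an irreducible curve in $Q$ meeting both $\pi(U)$ and its complement. Its intersection with $\pi(U)$ is affine, so its preimage $U'\subset U$ carries an infinite-dimensional space of invariant functions. This contradicts \eqref{finite} for $F=\cO_{U'}\otimes V$ with $V\in\Sigma$. Hence $U=X^{ss}(\chi)$.
\end{proof}

\section{Duality of local cohomology}

From now on, $A$ is a Noetherian $\bZ$-graded ring and $R=A_0$. Then $A$ is a finitely generated $R$-algebra and each $A_i$ is a finite $R$-module \cite[Section 1.5]{BH93}. We represent the dualizing complex $\omega$ by a bounded complex of injective $R$-modules, so that $\bD_Y$ is an exact functor on complexes. For a complex $P$ of finitely generated projective graded modules, $P^\vee$ denotes the termwise $A$-linear dual.

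The next lemma extends the computation in \cite[Lemma 8.5]{Yeu20b} to unbounded complexes.

\begin{lem}\label{dualitylemma}
Assume \eqref{duality}. Let $P$ be any complex of finitely generated projective graded $A$-modules. For every $i$, the complexes $\RGam_{I^+}(P)_{a+i}[1]$ and $\RGam_{I^-}(P^\vee)_{-i}$ have finitely generated cohomology modules over $R$, and $\RHom_R(-,\omega)$ exchanges them.
\end{lem}

\begin{proof}
Each cohomology module depends on only finitely many terms of $P$. It is therefore finitely generated, by Theorem \ref{criterion} and Example \ref{halfline} applied to the two gradings with a suitable $w$.

Let $\Gamma^{\pm}$ be the bounded complexes $\RGam_{I^\pm}(A)$. Since $\Gamma^-$ and $\omega$ are bounded, there is an isomorphism of complexes $\bD_Y(P^\vee\otimes_A\Gamma^-)\cong P\otimes_A\bD_Y(\Gamma^-)$. The terms of $P$ are flat, so $P\otimes_A-$ sends bounded acyclic complexes to acyclic complexes. It thus defines a functor on $\cD^b(\GrA)$. Applying it to \eqref{duality} gives
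\[
\RGam_{I^+}(P)(a)[1]\,\cong\,\bD_Y(\RGam_{I^-}(P^\vee)).
\]
Take the component of weight $i$. The reverse duality follows because $\RHom_R(-,\omega)$ is an involution on all complexes with finitely generated cohomology modules \cite[Tag 0A7C]{Sta}.
\end{proof}

Condition \eqref{duality} is proved for large classes of flips and flops in \cite{Yeu20a}. For our examples, a direct verification is convenient. Choose a graded surjection $S=R[x_1,\ldots,x_p,y_1,\ldots,y_q]\to A$ with $\deg x_i>0>\deg y_l$, and let $\sigma$ be the sum of the degrees of the variables. Up to a shift, the graded dualizing complex of $A$ is
\[
\omega_A^\bullet=\RHomcom_S(A,S\otimes_R\omega)(-\sigma).
\]

\begin{lem}\label{gorenstein}
If $\omega_A^\bullet$ is a shift of $A(a)$, then \eqref{duality} holds after shifting $\omega$.
\end{lem}

\begin{proof}
The local cohomology of $S$ along $(x)$ lies in degree $p$, and has as basis the monomials $x^uy^v$ with all $u_i<0$ and all $v_l\geq0$. The one along $(y)$ lies in degree $q$, with the opposite inequalities. Both are finite free over $R$ in each weight. The coefficient of $(x_1\cdots x_py_1\cdots y_q)^{-1}$ pairs them perfectly, so
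\[
\bD_Y(\RGam_{(y)}(S))\,\cong\,\RGam_{(x)}(S\otimes_R\omega)(-\sigma)[p+q].
\]
Apply $\RHomcom_S(A,-)$. By adjunction the left side becomes $\bD_Y(\RGam_{I^-}(A))$. This functor commutes with localization on bounded complexes, so the right side becomes $\RGam_{I^+}(\omega_A^\bullet)[p+q]$.
\end{proof}

\section{Boundedness}

In this section, we consider arbitrary windows in $\Dbcoh(\GrA)$. They are not assumed to come from weight conditions, or from a semi-orthogonal decomposition.

\begin{thm}\label{rigidity}
Let $A$ be a Gorenstein domain satisfying \eqref{duality} with $a=0$. Suppose that $\fX^{\pm}$ are nonempty and that $\fX^-$ is regular. Then every window for $\fX^+$ is contained in $\Dperf(\GrA)$.
\end{thm}

\begin{proof}
Subsheaves of vector bundles generate $\Dbcoh(\fX^+)$ as a triangulated category. So it suffices to treat an object $M$ of the window whose restriction to $\fX^+$ is such a subsheaf. Put
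\[
M^*=\RHomcom_A(M,A),\qquad E'=M^*\otimes_A^{\bm L}M,\qquad E=\RHomcom_A(M,M).
\]
Since $A$ is Gorenstein, $M^*$ is bounded and $M^{**}\cong M$. Hence $E'\in\Dmcoh(\GrA)$ and $E\cong\RHomcom_A(E',A)$.

The complex $\Ce_{I^\pm}(E)_0$ computes the self-extensions of $M$ on $\fX^{\pm}$. Full faithfulness on the window therefore gives $\RGam_{I^+}(E)_0\simeq0$. Apply Lemma \ref{dualitylemma} with $P^\vee$ a bounded above resolution of $E'$ by finite free modules. We obtain $\RGam_{I^-}(E')_0\simeq0$. Moreover, $M$ is perfect on $\fX^-$, so the evaluation map $E'\to E$ is an isomorphism there. Thus
\[
E'_0\;\cong\;\Ce_{I^-}(E')_0\;\cong\;\Ce_{I^-}(E)_0 .
\]
Consequently some class in $H^0(E')_0$ evaluates to an endomorphism $e$ of $M$ that restricts to the identity on $\fX^-$.

The map $e-1$ vanishes on the dense open substack $\fX^+\cap\fX^-$ of the integral stack $\fX^+$. By our choice of $M$, it vanishes on $\fX^+$. Full faithfulness then gives $e=1$.

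On the other hand, let $F\to M$ be a bounded above resolution by finite free modules. Then $E'$ is the union of the complexes $M^*\otimes_A\sigma_{\geq p}F$, where $\sigma$ denotes brutal truncation. So our class comes from $H^0(M^*\otimes_A\sigma_{\geq p}F)_0=\Hom(M,\sigma_{\geq p}F)$ for some $p$. Hence the identity of $M$ factors through the perfect complex $\sigma_{\geq p}F$, and $M$ is perfect.
\end{proof}

Let $k$ be algebraically closed of characteristic zero, and put
\[
A=k[\,\Hom(k^2,k^4)\oplus\Hom(k^4,k^2)\,]^{{\rm SL}_2},
\]
graded by the characters of ${\rm GL}_2/{\rm SL}_2$. Then $Y$ is the variety of $4\times4$ matrices of rank at most $2$. Each of $\fX^{\pm}$ is the total space of $\mathcal{U}^{\oplus4}$ over ${\rm Gr}(2,4)$, where $\mathcal{U}$ is the tautological bundle. This is the Grassmannian flop, and its two sides are derived equivalent \cite{DS14}. Their Picard group is $\bZ$, so the graded rings attached to the possible polarizations are the Veronese subrings $A^{(d)}$.

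\begin{cor}\label{nowindow}
For every $d\geq1$, there is no window for $\fX^+$ in $\Dbcoh({\rm Gr}(A^{(d)}))$. In particular, restriction to $\fX^+$ has no fully faithful exact section.
\end{cor}

\begin{proof}
The ring $A$ is the Pl\"ucker ring of ${\rm Gr}(2,8)$, which is a Gorenstein domain. The generator of its canonical module spans a one-dimensional, hence trivial, representation of ${\rm SL}_8$. Twice our grading comes from a one-parameter subgroup of ${\rm SL}_8$, so $\omega_A\cong A$ as graded modules. It follows that $A^{(d)}$ is Cohen--Macaulay with canonical module $(\omega_A)^{(d)}\cong A^{(d)}$. By Lemma \ref{gorenstein} and Theorem \ref{rigidity}, a window would consist of perfect complexes.

Localize $R$ at the zero matrix. The modules $A^{(d)}(i)$ then have local endomorphism rings, so finitely generated projective graded modules become free. Hence any perfect complex restricts, on the zero section ${\rm Gr}(2,4)\subset\fX^+$, to a complex of sums of line bundles. Its ${\rm ch}_2$ is thus a multiple of $\sigma_1^2=\sigma_2+\sigma_{1,1}$. But the pullback of $\mathcal{U}$ to $\fX^+$ restricts to $\mathcal{U}$, and ${\rm ch}_2(\mathcal{U})=(\sigma_2-\sigma_{1,1})/2$. So this pullback is not the restriction of a perfect complex.
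\end{proof}

\section{Derived categories under flips and flops}

Fix $w\in\bZ$. Let $\cP$ be the category of summands of finite sums of the modules $A(-i)$ with $i\geq w$, and let $K(\cP)$ be its homotopy category of unbounded complexes. An object $P$ gives a complex $P_{\geq w}$ of projective $\Fgw$-modules, and a complex $P^\vee_{\leq-w}$ of projective $\Flw$-modules.

\begin{defn}
Let $\cB\subset K(\cP)$ be the full triangulated subcategory of those $P$ for which
\[
H^p(P_{\geq w})=0=H^p(P^\vee_{\leq-w})\qquad\text{for }p\ll0 .
\]
Let $\cB_+$ (resp.\ $\cB_-$) consist of the objects of $\cB$ isomorphic to bounded above (resp.\ bounded below) complexes.
\end{defn}

Projective resolutions give equivalences $\cB_+\simeq\Dbcoh(\Fgw)$ and $\cB_-\simeq\Dbcoh(\Flw)^{\op}$, which we treat as identifications. Moreover,
\begin{equation}\label{kproj}
\Hom_{\cB}(N,P)=\Hom_{\cD(\Fgw)}(N_{\geq w},P_{\geq w})\qquad\text{for }N\in\cB_+,\ P\in\cB .
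\end{equation}
Taking duals and reversing the grading of $A$ exchanges the roles of $\cB_+$ and $\cB_-$.

\begin{lem}\label{glue}
We have $\cB_+\cap\cB_-=\Dperf(\Fgw)$, and there are equivalences
\[
\cB/\cB_+\simeq\Dsg(\Flw)^{\op},\qquad\cB/\cB_-\simeq\Dsg(\Fgw).
\]
\end{lem}

\begin{proof}
A map from a bounded below complex to a bounded above complex factors through a bounded brutal truncation of the target. Applied to identity maps, this gives the first claim. By Proposition \ref{app_triang}(2), it also shows that $\cB_{\mp}/(\cB_+\cap\cB_-)\to\cB/\cB_{\pm}$ are fully faithful. They are essentially surjective, because in the exact triangle $\sigma_{\geq0}P\to P\to\sigma_{<0}P$ the outer terms lie in $\cB_-$ and $\cB_+$.
\end{proof}

For $P\in\cB$, put $E(P)=\RGam_{I^+}(P)_{\geq w}$. This is the functor $\RGam$ of Section 2 applied to $P_{\geq w}$. By Theorem \ref{criterion} and finite amplitude, its cohomology modules are coherent and torsion, and they vanish in low degrees.

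For $b\geq0$, let $\cZ_b\subset\Dbcoh(\Fgw)$ consist of the complexes with cohomology in weights $[w,w+b)$. All of these are torsion. Put
\[
\cW_b=\{\,P\in\cB\mid E(P)_i\simeq0\text{ for all }i\geq w+b\,\}.
\]

\begin{prop}\label{onesided}
Suppose that $E(P)_{\geq w+b}$ is cohomologically bounded above for every $P\in\cB$. Then
\[
\cW_b\cap\cB_+=\langle\,\Dbcoh(\fX^+)\,,\,\cZ_b\,\rangle ,
\]
and the functor $\cW_b/(\cW_b\cap\cB_+)\to\cB/\cB_+$ is an equivalence.
\end{prop}

\begin{proof}
An object of $\cB_+$ lies in $\cW_b$ if and only if its torsion component in \eqref{yeung} lies in $\cZ_b$. This proves the first claim.

For essential surjectivity, let $P\in\cB$. Choose $p$ so large that $\tau_{>p}E(P)$ has cohomology only in weights $<w+b$. The complex $T=\tau_{\leq p}E(P)$ is bounded, coherent and torsion, so we may regard it as an object of $\cB_+$. By \eqref{kproj}, the composite $T\to E(P)\to P_{\geq w}$ is a map $T\to P$ in $\cB$. Its cone $P'$ is isomorphic to $P$ in $\cB/\cB_+$. Also $E(P')\cong\tau_{>p}E(P)$, so $P'\in\cW_b$.

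For full faithfulness, by Proposition \ref{app_triang}(2), it suffices to factor any $\varphi:N\to P$ with $N\in\cB_+$ and $P\in\cW_b$ through $\cW_b\cap\cB_+$. The complex $E(N)$ is bounded, so $E(\varphi)$ factors through a map $E(N)\to\tau_{\leq p}E(P)$ for some $p$. Its target lies in $\cZ_b$. Let $T\in\cD^b_{\coh,\Tor}(\Fgw)$ be the fibre of this map. The composite
\[
T\to E(N)\to N_{\geq w}\to P_{\geq w}
\]
equals $T\to E(N)\to E(P)\to P_{\geq w}$, which is zero. By \eqref{kproj}, it is zero in $\cB$ as well. So $\varphi$ factors through the cone $N'\in\cB_+$ of $T\to N$. Finally $E(N')\cong\tau_{\leq p}E(P)$, so $N'\in\cW_b$.
\end{proof}

\begin{thm}\label{wallcrossing}
Assume \eqref{duality} with $a\geq0$. Put $\cW=\cW_a$ and $\cW_{\pm}=\cW\cap\cB_{\pm}$. Then
\begin{align*}
\cW_+&=\langle\,\Dbcoh(\fX^+)\,,\,\cZ_a\,\rangle , & \cW/\cW_+&\simeq\Dsg(\Flw)^{\op},\\
\cW_-&\simeq\Dbcoh(\fX^-)^{\op}, & \cW/\cW_-&\simeq\Dsg(\Fgw),
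\end{align*}
where the equivalence on $\cW_-$ is $P\mapsto P^\vee|_{\fX^-}$. An object of $\cW_+$ lies in $\cW_-$ if and only if it is perfect over $\Fgw$.
\end{thm}

\begin{proof}
Let $P\in\cB$, and consider the complexes
\[
\RGam_{I^+}(P)_{\geq w+a}\qquad\text{and}\qquad\RGam_{I^-}(P^\vee)_{\leq-w}.
\]
Both are cohomologically bounded below, by the definition of $\cB$ and because $a\geq0$. By Lemma \ref{dualitylemma}, they are dual to each other weight by weight, up to a shift. If $\omega$ lies in degrees $\leq t$, then $\RHom_R(-,\omega)$ sends complexes with cohomology in degrees $\geq c$ to complexes with cohomology in degrees $\leq t-c$. This bound is independent of the weight, so both complexes are also bounded above. Furthermore, one is acyclic if and only if the other is. Thus
\[
\cW=\{\,P\in\cB\mid\RGam_{I^-}(P^\vee)_{\leq-w}\simeq0\,\}.
\]

Proposition \ref{onesided} with $b=a$ now describes $\cW_+$ and gives $\cW/\cW_+\simeq\cB/\cB_+$. The same proposition with $b=0$, applied to the dual complexes and the reversed grading, describes $\cW_-$ and gives $\cW/\cW_-\simeq\cB/\cB_-$. Lemma \ref{glue} identifies the quotients and gives the last statement.
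\end{proof}

\begin{rem}
By Proposition \ref{app_abelian}(4), we have $\Dbcoh(\Fgw)/\cZ_b\simeq\Dbcoh(\cF_{\geq w+b})$. So each quotient in the filtration $0=\cZ_0\subset\cdots\subset\cZ_a$ is equivalent to $\cZ_1$. The heart of $\cZ_1$ is the category of coherent sheaves on the fixed locus $\Spec A/(I^++I^-)$.
\end{rem}

\begin{exmp}
If $A$ is smooth over a field of characteristic zero, both singularity categories vanish \cite[Sections 1 and 6]{Yeu20b}, and we obtain
\[
\Dbcoh(\fX^-)^{\op}\simeq\langle\,\Dbcoh(\fX^+)\,,\,\cZ_a\,\rangle .
\]
More generally, the regularity assumption of \cite[Corollary 1.13]{Yeu20b} places $\Dperf(\fX^+)$ inside $\cW_+\cap\cW_-$, which gives the embedding found there. In contrast, Corollary \ref{nowindow} shows that $\cW_+\not\subset\cW_-$ for the Grassmannian flop.
\end{exmp}

\begin{exmp}
Let $A$ be $\mathbb{N}$-graded and Gorenstein, with $A_0$ a field and $\omega_A\cong A(a)$. Then $\fX^-$ is empty. Each minimal syzygy of an $\Flw$-module raises the lowest weight, so $\Dsg(\Flw)=0$. Also $\Dsg(\Fgw)$ is the graded singularity category $\Dsg^{\rm gr}(A)$, by \cite[Section 2]{Orl09}. For $a\geq0$, Theorem \ref{wallcrossing} therefore reads
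\[
\Dsg^{\rm gr}(A)\simeq\langle\,\Dbcoh(\fX^+)\,,\,\cZ_a\,\rangle ,
\]
where $\cZ_a$ is generated by $a$ twists of the residue field. For $a<0$, we reverse the grading. The theorem then exhibits $\Dsg^{\rm gr}(A)$ as the quotient of $\Dbcoh(\fX^+)$ by an exceptional collection of length $|a|$. These are the cases of Orlov's theorem \cite[Theorem 2.5]{Orl09}. They also show that the singularity categories cannot be omitted from Theorem \ref{wallcrossing}.
\end{exmp}

\appendix

\section{Quotient categories}\label{appendix}

For the following facts, see \cite[Chapter III]{Gab62} and \cite[Section 2]{Kra97} for (1) and (2), \cite[Tag 0FCL]{Sta} for (3), and \cite[Theorem 3.2]{Miy91} for (4).

\begin{prop}\label{app_abelian}
Let $\spadesuit\in\{-,b\}$.
\begin{enumerate}
\item An exact functor of abelian categories with a fully faithful right adjoint identifies its target with the quotient by its kernel.
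\item Let $\cA$ be a locally Noetherian Grothendieck category and $\cC$ a localizing subcategory. Then $\cA/\cC$ is locally Noetherian, and ${\rm noeth}(\cA/\cC)\simeq{\rm noeth}(\cA)/{\rm noeth}(\cC)$.
\item For such $\cA$, the category $\cD^{\spadesuit}({\rm noeth}(\cA))$ is equivalent to the subcategory of $\cD^{\spadesuit}(\cA)$ of complexes with Noetherian cohomology.
\item For a Serre subcategory $\cC$ of an abelian category $\cA$, one has $\cD^{\spadesuit}(\cA)/\cD^{\spadesuit}_{\cC}(\cA)\simeq\cD^{\spadesuit}(\cA/\cC)$.
\end{enumerate}
\end{prop}

The next statements are due to Verdier; see \cite[Proposition 4.9.1 and Lemma 4.7.1]{Kra10}.

\begin{prop}\label{app_triang}
Let $\cN$ and $\cD'$ be full triangulated subcategories of $\cD$.
\begin{enumerate}
\item If $\cN$ is thick, then $\cD\to\cD/\cN$ has a right adjoint if and only if $\cD=\langle\cN^\perp,\cN\rangle$. In that case $\cN^\perp\to\cD/\cN$ is an equivalence.
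\item Suppose that every map from an object of $\cN$ to an object of $\cD'$ factors through $\cD'\cap\cN$, or that every map in the opposite direction does. Then $\cD'/(\cD'\cap\cN)\to\cD/\cN$ is fully faithful.
\end{enumerate}
\end{prop}

\end{document}
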